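\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sU}{\mathsf U}
\newcommand{\sW}{\mathsf W}
\newcommand{\ve}{\varepsilon}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\demo}{\noindent{\sc Proof.}\ }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
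\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SW}{SW}

\begin{document}
\title{On Waring's problem for algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
We count the ways in which a general vector can be written as a combination of $s$ points of a projective surface. More generally, we calculate the degrees of all the higher secant varieties of a smooth surface in any sufficiently positive embedding. The method is to compactify the space of decompositions by objects which we call `polar sheaves'. If $p_g>0$, the answer is a closed expression in the Seiberg--Witten invariants of the surface. We also find the cohomology class of the variety of pencils of ternary forms with a polar $s$-gon, and the asymptotic number of Waring decompositions of a general ternary form.}
\medskip

\section{Introduction}
Hilbert showed that a general ternary quintic is a sum of seven fifth powers in exactly one way. A parameter count suggests when such a problem has finitely many solutions, but it does not say how many. In their study of Waring's problem for several forms, Carlini and Chipalkatti \cite{CC} remark that this number is seldom known. Their fourth question asks, more generally, for the cohomology class of the variety of systems of forms which can be written with $s$ powers. We take up this problem in dimension two. It is best understood if the plane is replaced by an arbitrary surface.

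Let $X$ be a smooth complex projective surface, with canonical class $K$ and $\chi=\chi(\O_X)$. Let $L$ be a very ample line bundle, and write
\[ S=H^0(X,L)^*,\qquad N=\dim S,\qquad M=L-K. \]
Thus $X\subseteq\P S$. If $(X,L)=(\P^2,\O(d))$, then $S$ is the space of ternary forms of degree $d$, and $X$ consists of the $d$-th powers.

\begin{Definition}
Fix $1\le r\le s\le N$. A polar $s$-gon of $\Lambda\in G(r,S)$ is a set of $s$ linearly independent points of $X$ whose span contains $\Lambda$. Let $\Sigma\subseteq G(r,S)$ be the closure of the set of those $\Lambda$ which have one. Let $\nu$ be the number of polar $s$-gons of a general $\Lambda\in\Sigma$ if this is finite, and $\nu=0$ otherwise.
\end{Definition}

The expected codimension of $\Sigma$ is $rN-(r+2)s$. When it is nonnegative, we ask for the class $\nu\,[\Sigma]$. For $r=1$, $\Sigma$ is the $s$-th secant variety of $X$, and we are asking for the integer $\nu\deg\Sigma$. If $3s=N$, this is the number of decompositions of a general vector. If $3s<N$, it is the degree of the secant variety, unless $X$ is one of the weakly defective surfaces classified in \cite{ChCi}.

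The classical approach goes through the tautological bundle $L^{[s]}$ on the Hilbert scheme $X^{[s]}$; see Ellingsrud and Str{\o}mme \cite{ES}. The following formula was conjectured by Lehn \cite{Lehn}, and proved by Marian, Oprea and Pandharipande \cite{MOP} and Voisin \cite{Voisin}. We have changed the variable, and $[y^s]$ denotes a coefficient.

\begin{Theorem}[Lehn's formula]
Assume $N=\chi(L)$, and let
\[ \Phi(y)=(1-y)^{K^2-\chi+3}\,(1+y)^{M^2+3\chi-4s-1}\,(1+4y+y^2)^{3s-N-1}. \]
Then the top Segre number of $L^{[s]}$ is $(-1)^s\,[y^s]\,\Phi(y)$.
\end{Theorem}

This number equals $\nu\deg\Sigma$ if \emph{every} subscheme of length $s$ imposes independent conditions on $L$. For $L=dH$ that hypothesis confines $s$ to be $O(d)$, whereas the secant varieties keep growing until $s$ is about $d^2H^2/6$. Beyond that range there is an excess intersection. For Hilbert's quintic the formula gives $-741$.

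We determine the correction for all $s$. Call $L$ \emph{positive} if $M$ is very ample, and
\begin{equation}\label{positive}
M(M-5K)\ge10\chi,\qquad (M-5K)\,C\ge5\,h^1(\O_X)\ \text{ for every curve $C$.}
\end{equation}
Every sufficiently ample $L$ is positive, and so is every $\O(d)$, $d\ge1$, on $\P^2$. If $p_g>0$, let $\SW(\beta)$ be the Seiberg--Witten invariant of $\beta\in H^2(X,\ZZ)$, indexed so that $\SW(0)=1$ (see \S\ref{section.degrees}). Define the polynomial
\[ \mathcal{SW}(y)=\sum_\beta(-1)^{\beta K}\SW(\beta)\,y^{\beta(L-2K)}. \]

\begin{Theorem}\label{theorem.main}
Assume that $p_g>0$, $L$ is positive, $r=1$ and $3s\le N$. Then
\begin{equation}\label{main1}
\nu\deg\Sigma=(-1)^s\,[y^s]\;\mathcal{SW}(y)\,\Phi(y).
\end{equation}
If $3s=N$, then
\begin{equation}\label{main2}
\nu=2^s\;3^{(K^2-\chi+2)/2}\,(\sqrt3-1)^{-K(L-2K)}\;\mathcal{SW}(\sqrt3-2).
\end{equation}
\end{Theorem}

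Every curve of low degree carries dependent sets of $s$ points. The theorem says that only the Seiberg--Witten basic classes leave a trace in the count.

We prove three further results.
\begin{itemize}
\item Theorem \ref{theorem.class} writes $\nu[\Sigma]$ as a finite sum of integrals over Hilbert schemes. It applies to every surface when $r=1$, and to pencils of ternary forms of every degree. This answers the question of \cite{CC} for at most two forms in three variables, whenever $\nu\ne0$.
\item If $p_g=h^1(\O_X)=0$, then Theorem \ref{theorem.rational} evaluates $\nu\deg\Sigma$ by theta functions. (We have no closed form when $p_g=0<h^1(\O_X)$.)
\item For ternary forms, (\ref{main2}) remains true asymptotically, with $\mathcal{SW}=1$ (Theorem \ref{theorem.asymptotic}).
\end{itemize}

In the next section we construct the space of polar sheaves and apply the localisation formula to it. The resulting integrals are calculated in \S\ref{section.integrals}. Theorem \ref{theorem.main} is proved in \S\ref{section.degrees}, where we also compare the formulae with the known cases. Ternary forms of large degree are treated in \S\ref{section.ternary}, and we close with some questions.

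Several ingredients are borrowed. Regarding a point of $S$ as a complex of sheaves is an idea of Arcara and Bertram \cite{AB}, pursued in \cite{Martinez,Rota}. The use of Bogomolov's inequality goes back to Reider. Our sum over curve classes has the same shape as Mochizuki's formula for Donaldson invariants \cite{Mochizuki}. G\"ottsche, Nakajima and Yoshioka \cite{GNY} related his integrals to instanton counting, and evaluated them by the blow-up method of \cite{NY1,NY2,NY3}. We follow that method in \S\ref{section.integrals}.

\section{polar sheaves and the class of $\Sigma$}
In this section $M$ is ample and $4s<M^2$. Degrees and slopes are measured by $M$.

\subsection{Polar sheaves}
Let $W=\O(-M)^{\oplus r}$. By Kodaira vanishing and Serre duality, its only cohomology is $\A=H^2(W)=S^{\oplus r}$. An $r$-tuple $F\in\A$ therefore defines a complex $E_F$, by the triangle
\[ W[1]\longrightarrow E_F\longrightarrow\O\stackrel{F}{\longrightarrow}W[2]. \]

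Let $I$ be a coherent sheaf of rank one with no zero-dimensional subsheaves. It has a locally free resolution $0\to P_1\to P_0\to I\to0$. Wedging with $\det P_1$ gives a canonical map $\delta:I\to\det I$, which commutes with base change in flat families. Its kernel is the torsion subsheaf $T$. If $\det I=\O$, its image is $\cI_{Z_0}(-C)$, where $C$ is the Fitting divisor of $T$ and $Z_0$ is finite.

\begin{Definition}
A \emph{polar sheaf} of $F$ is such a sheaf $I$, with $c_2(I)=s$, together with a morphism $\iota:I\to E_F$. Writing $J$ for the cone of $\iota$, we require that
\begin{enumerate}
\item[(i)] the composite $I\to\O$ is $\delta$, for a (necessarily unique) trivialisation of $\det I$,
\item[(ii)] $G=\cH^{-1}(J)$ is torsion free, and
\item[(iii)] $2\,CM<M^2$.
\end{enumerate}
\end{Definition}

There is an exact sequence $0\to W\to G\to T\to0$. Filter $G(M)$ by the saturations of $\O\subset\O^2\subset\dots\subset\O^r$. The graded pieces have the form $\cI_{Z_j}(C_j)$, with $C_j$ effective and $\sum C_j=C$. If $n_j$ is the length of $Z_j$, then
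\begin{equation}\label{numerical}
s=n_0+\dots+n_r+C(M-C)+\sum_{i<j}C_iC_j.
\end{equation}
Hence polar sheaves form a bounded family.

Let $\mathcal T$ be the class of sheaves whose nonzero torsion free quotients all have slope $>-M^2/2$. Let $\mathcal F$ be the class of torsion free sheaves whose nonzero subsheaves all have slope $\le-M^2/2$. Condition (iii) says that $I\in\mathcal T$. Since $G(M)$ is generically generated by sections, its subsheaves have degree at most $CM$, and so $G\in\mathcal F$. Therefore, for any two polar sheaves,
\begin{equation}\label{rigid}
\Hom(I,G')=0.
\end{equation}
In particular a polar sheaf has no automorphisms.

Let $\mathfrak M$ be the stack of sheaves $I\in\mathcal T$ as above with trivialised determinant, or rather an open substack of finite type which contains all polar sheaves. Let $Q$ be the cone of $\delta$. To give $(F,\iota)$ satisfying (i) is to give an element of $\Ext^2(Q,W)$. On $\mathfrak M$ we have a triangle
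\begin{equation}\label{triangle}
R\Hom(I,W)[1]\longrightarrow\mathcal K=R\Hom(Q,W)[2]\longrightarrow\A\otimes\O.
\end{equation}
Since $\Hom(I,W)=0$, we can represent $\mathcal K$ by a complex of vector bundles $\mathcal K^0\to\mathcal K^1$. It has rank $rs$. Condition (ii) is open, because it says that $\cH^{-2}(J\otimes^L\CC_x)=0$ for all but finitely many $x$. Thus the triples $(F,I,\iota)$ form an algebraic space $Y$ of finite type, which is open in the kernel of $\mathcal K^0\to\mathcal K^1$. Let $\pi:Y\to\A$ be the projection.

Let $Y^\circ$ be the open set where $C=0$. There $I=\cI_Z$ and $\Ext^2(Q,W)=(H^0(L|_Z)^*)^{\oplus r}$. So $Y^\circ$ is the total space of $(L^{[s]*})^{\oplus r}$, and its general point is a polygon together with $r$ vectors in its span.

\begin{Proposition}\label{prop.proper}
The morphism $\pi$ is proper.
\end{Proposition}

\demo We use the valuative criterion. Let $R$ be a discrete valuation ring with uniformiser $\varpi$. Suppose given $F\in\A(R)$, and a polar sheaf $(I_\eta,\iota_\eta)$ on the generic fibre of $X_R$. Write $E=E_F$. A subscript $0$ denotes derived restriction to the special fibre.

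\smallskip\noindent Part I (uniqueness). Let $I,I'$ be two extensions. The $\varpi$-torsion in $\Hom(I,J')$ is a quotient of $\Hom(I_0,G_0')$, which is zero by (\ref{rigid}). The composite $I\to E\to J'$ vanishes generically, and hence vanishes. So $\iota$ factors through $\iota'$, and vice versa. By (\ref{rigid}) the two factorisations are inverse to each other.

\smallskip\noindent Part II (existence). We adapt Langton's argument \cite{Langton}. By a \emph{model} we mean a coherent sheaf $I$ on $X_R$ and a morphism $\iota:I\to E$, extending $(I_\eta,\iota_\eta)$, such that
\[ \text{(a) $G=\cH^{-1}(J)$ has no $\varpi$-torsion,}\qquad\text{(b) $I/\varpi I\in\mathcal T$.} \]
To obtain one, extend $C$ and $Z_0$ by the properness of Hilbert schemes, and extend $T$ to any flat sheaf. After multiplication by powers of $\varpi$, the extension class of $I_\eta$ and the map $\iota_\eta$ also extend.

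Every model is flat. Indeed (a) says that $\cH^{-2}(J_0)=0$, so $\cH^{-1}(I_0)\subseteq W_0$. If this subsheaf had rank $j>0$, then $I/\varpi I$ would have rank $j+1$ and degree at most $-jM^2$, contrary to (b). It follows that $W\to G$ is an isomorphism at the generic point of the special fibre.

Suppose that $\cH^{-1}(J_0)\notin\mathcal F$. Then it has a nonzero subsheaf $D\in\mathcal T$. By adjunction we get a morphism $D\to J$ on $X_R$. Let $J'$ be its cone, and define $I'$ by the triangle $I'\to E\to J'$. Then $I'$ is an extension of $D$ by $I$, so it satisfies (b). For any sheaf $D'$ on the special fibre, $\Hom(D',G')$ is the kernel of
\[ \Hom(D',D)\longrightarrow\Hom(D',J)=\Hom(D',\cH^{-1}(J_0)). \]
This is zero, so (a) holds and $I'$ is a model. We have an exact sequence
\[ 0\to G\to G'\to D\to\cH^0(J)\to\cH^0(J')\to0. \]
The sheaves $G,G'$ agree in codimension one. Thus at each step either $\cH^0(J)$ is replaced by a proper quotient, or $G$ grows inside a fixed double dual. So the process stops, and we may assume $\cH^{-1}(J_0)\in\mathcal F$.

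We claim that $I_0\to\O$ is nonzero. Otherwise $V=\cH^{-1}(J_0)(M)$ is an extension of $I_0(M)$ by $\O^r$. Its Harder--Narasimhan factors then have ranks $r_i$ and slopes $\mu_i$ with $0\le\mu_i\le M^2/2$ and $\sum r_i\mu_i=M^2$. The Bogomolov inequality and the Hodge index theorem give
\[ \frac{M^2}2-s=\operatorname{ch}_2(V)\le\sum\frac{r_i\mu_i^2}{2M^2}\le\frac{M^2}4, \]
contrary to $4s<M^2$.

Hence $\cH^{-1}(J_0)$ is a torsion free extension, by $W_0$, of the torsion subsheaf of $I_0$. Since $\Ext^1(\CC_x,W_0)=0$, that torsion has no zero-dimensional subsheaves. Finally $\det I$ is trivial. The maps $I\to\O$ and $\delta$ are generically proportional and are both nonzero modulo $\varpi$, so they differ by a unit. Thus $I$ is a family of polar sheaves. \qed

\subsection{The boundary}
Consider the following two cases.
\begin{enumerate}
\item[(A)] $r=1$, $L$ is positive and $3s\le N$.
\item[(B)] $r=2$, $(X,L)=(\P^2,\O(d))$ and $2s\le N$.
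\end{enumerate}
Since $N=M(M+K)/2+\chi$, we have $5s\le M^2$ in case (A), and $4s<M^2$ in case (B).

\begin{Lemma}\label{lemma.boundary}
In both cases, $\dim\pi(Y\setminus Y^\circ)<(r+2)s$.
\end{Lemma}

\demo The morphism $E_F\to J$ shows that $\O\to W[2]\to G[2]$ factors through $\cH^0(J)=\O/\delta(I)$. Enlarge $G$ to $G'$ by pushing out along $\cI_{Z_1}(C_1-M)\subseteq\O(C_1-M)$. Then $F$ lies in the kernel of the surjection
\[ H^2(W)\longrightarrow H^2(G')\longrightarrow\Ext^2(\cI_{Z_0}(-C),G'). \]
The corresponding $\Hom$ vanishes, so for fixed $(Z_0,G')$ the possible $F$ lie in a space of dimension at most $rN-\chi(\cI_{Z_0}(-C),G')$.

Case (A). This bound is $2C(M-C)+KC+n_0$. Let $Z_0$ and $C$ vary, and compare with (\ref{numerical}). It suffices to show that
\begin{equation}\label{small}
\dim|C|+\bigl(h^1(\O)+KC\bigr)+C^2<CM.
\end{equation}
Put $x=CM/M^2<1/2$. By the index theorem $C^2\le x\,CM$. So $x(1-x)M^2\le s\le M^2/5$, which gives $x<3/10$ and $C^2<\frac3{10}CM$. The middle term of (\ref{small}) is at most $\frac15CM$ by (\ref{positive}).

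Sections of $\O(C)$ restrict injectively to a smooth curve in $|M|$, of genus $g$ say. We have $CM\le2g$. This is clear if $KM\ge0$; otherwise $\chi\le1$, and $CM\le\frac{10}7s\le N\le g$. So $\dim|C|\le\frac12CM$ by Clifford's theorem, and (\ref{small}) follows.

Case (B). Let $m=d+3$, $k_j=\deg C_j$ and $k=k_1+k_2$. The inclusion $W\subseteq G'$ is determined by $C_1,C_2,Z_2$ and an element of $\Ext^1(\cI_{Z_2}(C_2)/\O,\O(C_1))$. By Serre duality this space has dimension at most $h^0(\O_{C_2}(k_1))+n_2\le k_1k_2+1+n_2$. So $(Z_0,G')$ depends on at most $k(k+3)/2+1+2n_0+3n_2$ parameters. By Riemann--Roch, the bound for $F$ is
\[ 3km-(5k^2+9k)/2+k_1k_2+2n_0+n_2. \]
By (\ref{numerical}), the total falls short of $4s$ by at least $k(m-2k+3)-1>0$. \qed

\subsection{A formula for the class of $\Sigma$}
For $\beta\in H^2(X,\ZZ)$, let $H_\beta$ be the Hilbert scheme of curves in the class $\beta$. It has a virtual class of dimension $\beta(\beta-K)/2$, with virtual tangent space $R\Gamma(\O_C(C))$; see \cite{DKO}.

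Let the torus $(\CC^*)^r$ act on $W$ with weights $t_1,\dots,t_r$. We write $e^t$ for a character of weight $t$, and $e(\ )$ for the equivariant Euler class. Over $\prod_{i=0}^rX^{[n_i]}\times\prod_{j=1}^rH_{\beta_j}$ we have the families of sheaves
\[ V_0=\cI_{Z_0}(M-\textstyle\sum C_j),\qquad V_j=\cI_{Z_j}(C_j)\,e^{t_j}. \]
Regard $\chi(V_i)$ and $\chi(V_i,V_j)$ as virtual bundles on the base, and define
\[ \Omega=\sum\int_{\prod[X^{[n_i]}]\times\prod[H_{\beta_j}]^{\vir}}
\frac{\prod_{i\ne j}e(\chi(V_i,V_j))\ \prod_{j\ge1}e(\O(C_j)^{[n_j]})}
{\prod_{j\ge1}\prod_{i\ne j}e(\chi(V_i)\,e^{-t_j})}. \]
The sum is over the finitely many $\beta_j$ and $n_i$ which satisfy (iii) and (\ref{numerical}).

\begin{Theorem}\label{theorem.class}
The sum $\Omega$ is a homogeneous polynomial in the $t_j$, of degree $rN-(r+2)s$. In particular it vanishes if this number is negative. In cases {\rm(A)} and {\rm(B)},
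\[ \nu\,[\Sigma]=\Omega\quad\text{in }H^*(G(r,S)), \]
where the $t_j$ are read as the Chern roots of the dual tautological subbundle.
\end{Theorem}

\demo Part I (the virtual class). The quotient stack $\mathfrak M$ is the truncation of a quasi-smooth derived stack with tangent complex $R\Hom(I,I)_0[1]$, of rank $2s$ (see \cite{STV}). Pull back its virtual class to the total space of $\mathcal K^0$, and apply the localised Euler class of $\mathcal K^1$. This gives an equivariant class $[Y]^{\vir}$ of dimension $(r+2)s$. On $Y^\circ$ it is the fundamental class.

By Proposition \ref{prop.proper} we may push it forward to $\A$, where it is a polynomial of the stated degree. We calculate this polynomial by restricting to the origin. By (\ref{triangle}) and the functoriality of virtual pull-backs \cite{Manolache}, the result is $\int_{[Y_0]^{\vir}}1$. Here $Y_0=\pi^{-1}(0)$ carries the obstruction theory of the derived total space of $R\Hom(I,W)[1]$. Writing $V=I+W$ in $K$-theory, its virtual tangent bundle is
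\begin{equation}\label{tangent}
\chi(\O)-\chi(I,I)-\chi(I,W)=\chi(\O)-\chi(V,V)+\chi(W,V).
\end{equation}

Part II (localisation). We have $E_0=\O\oplus W[1]$. Since there are no automorphisms, a fixed family of polar sheaves splits into weight spaces compatibly with $\iota$. The summands of nonzero weight lie in $\ker\delta=T$. Any torsion of weight other than $t_1,\dots,t_r$ would be a summand of $G$, and hence vanishes. Therefore
\[ I=\cI_{Z_0}(-C)\oplus T,\qquad G(M)=\bigoplus\cI_{Z_j}(C_j)\,e^{t_j},\qquad Z_j\subseteq C_j. \]
Conversely, all such data give fixed polar sheaves. So the fixed locus is the union of the zero schemes of the tautological sections of $\bigoplus\O(C_j)^{[n_j]}$ on $\prod X^{[n_i]}\times\prod H_{\beta_j}$, and $V(M)=\sum V_i$. The fixed part of (\ref{tangent}) is
\[ \sum_{i\ge0}T_{X^{[n_i]}}+\sum_{j\ge1}\bigl(\chi(\O_{C_j}(C_j))-\O(C_j)^{[n_j]}\bigr). \]
The virtual class of a projective scheme depends only on the scheme and on the $K$-theory class of the virtual tangent bundle \cite[Theorem 4.6]{Siebert}. So the fixed virtual class is the localised Euler class of $\bigoplus\O(C_j)^{[n_j]}$. The moving part of (\ref{tangent}) accounts for the other factors in $\Omega$. The localisation formula (\cite{GP}; see \cite{CKL} for the removal of the embedding hypothesis) now gives $\pi_*[Y]^{\vir}=\Omega$.

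Part III (comparison with $\Sigma$). By Lemma \ref{lemma.boundary}, the boundary contributes nothing to a cycle of dimension $(r+2)s$ on $\pi(Y)$. So $\pi_*[Y]^{\vir}$ is $\nu$ times the class of the closure of $\pi(Y^\circ)$. Now restrict to independent $r$-tuples and divide by $GL_r$. \qed

\begin{Remark}
On $\P^2$ each $H_\beta$ is a projective space with its usual fundamental class. Bott's formula then turns $\Omega$ into an explicit finite sum over monomial ideals, just as in \cite{ES}. In particular, when $N$ is even it calculates the number of polar $N/2$-gons of two general ternary forms of degree $d$.
\end{Remark}

\section{the integrals for $r=1$}\label{section.integrals}
Let $L_0,L_1$ be line bundles on $X$, and now put $V_i=\cI_{Z_i}\otimes L_i\,e^{x_i}$. Define
\begin{equation}\label{defn.Z}
\cZ=\sum_{n_0,n_1}\zeta^{L_0L_1+n_0+n_1}\int_{X^{[n_0]}\times X^{[n_1]}}
\frac{e(\chi(V_0,V_1))\,e(\chi(V_1,V_0))}{e(\chi(V_0))\,e(\chi(V_1))}.
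\end{equation}
We use the coordinates $h=x_1$, $\mu=x_0+x_1$, $\ell=\log\zeta$, and write $b=x_0-x_1$.

Let $D_y=y\,\partial/\partial y$ and $D_q=q\,\partial/\partial q$. We need the series
\begin{gather*}
\phi=\prod_{k\ge1}(1-q^k),\qquad\Delta=q\phi^{24},\qquad
\theta(y)=\phi^{-3}\sum_{k\in\ZZ}(-1)^kq^{k(k-1)/2}y^k,\\
A=\frac{\theta(y^2)}{\theta(y)},\qquad
P=\frac{yA}{\theta^3}=\sum_{k\ge1}k^2\,\frac{y^k-(q/y)^k}{1-q^k},\qquad
B=\frac{\theta^4}{y}\,D_yP.
\end{gather*}
If $q=e^{2\pi i\tau}$ and $y=e^{2\pi iz}$, then $(2\pi i)^3P$ is the Weierstrass function $\wp'(z)$. Each of $\phi,\theta,A,B$ is a power series in $p=q/y^2$ and $y$, with constant term $1$. At $q=0$ they reduce to $1$, $1-y$, $1+y$ and $1+4y+y^2$.

\begin{Proposition}\label{prop.Z}
Let $L_0=M-\beta$, $L_1=\beta$, $N=\chi(\O(-M))$ and $\mu=1$. Substitute
\[ \zeta=yA^4/B^3,\qquad h=-(\theta A/B)\,D_q\log P. \]
Then $h/p$ and $\zeta/y$ are units in $\QQ[[p,y]]$, and
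\begin{gather}
\cZ=(-1)^{N+\beta K}q^{-\beta(\beta-K)/2}\,y^{\beta(M-K)}A^{M^2}B^{\chi-N}(\phi^3\theta)^{K^2}(P^2/\Delta)^{\chi},\label{formula.Z}\\
dh\wedge d\log\zeta=(\Delta/P^2)\,(\theta A/B)^2\;d\log q\wedge d\log y.\label{jacobian}
\end{gather}
\end{Proposition}

The proof occupies the rest of this section.

\subsection{Reduction to the affine plane}
Let $\cN$ be the series (\ref{defn.Z}) for $\CC^2$, with its first term normalised to $1$. The integrals are defined by localisation, with tangent weights $\ve_1,\ve_2$ at the origin. This is Nekrasov's partition function with one flavour. The coefficient of $\zeta^n$ is homogeneous of degree $-3n$. We expand it in powers of $1/b$; for $n>0$ only negative powers of $b$ occur.

\begin{Lemma}
The coefficients of $\ve_1\ve_2\log\cN$ are polynomials in $\mu,\ve_1,\ve_2$.
\end{Lemma}

\demo Pushing forward to symmetric products of $\CC^2$, we see that the only denominators are powers of $\ve_1\ve_2$. Now take the surface $\P^1\times\CC$, with $L_0=L_1^{-1}=\O(k)$. Here we can push forward to symmetric products of $\CC$. Hence
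\[ \log\cN(\ve_1,\ve_2,b+2k\ve_1)+\log\cN(-\ve_1,\ve_2,b) \]
has no pole along $\ve_1=0$. Subtracting the cases $k=1,0$, the same holds for $(e^{2\ve_1\partial_b}-1)\log\cN$, and therefore for $\ve_1\log\cN$. Finally, $\cN$ is symmetric in $\ve_1,\ve_2$. \qed

\smallskip
With $\ve=\ve_1+\ve_2$, write
\[ \ve_1\ve_2\log\cN=\sF^\circ+\ve\,\sH^\circ+\ve^2\,\sU+\frac{\ve^2+\ve_1\ve_2}{12}\,\sW^\circ+\cdots. \]
Let $\gamma(x)=\frac12x^2\log x-\frac34x^2$, so that $\gamma''=\log x$, and put
\begin{gather*}
\sF=x_0x_1\ell+2\gamma(b)-\gamma(x_0)-\gamma(x_1)+\sF^\circ,\\
\sH=-\tfrac12\gamma'(x_0)-\tfrac12\gamma'(x_1)+\sH^\circ,\qquad
\sW=\log(b^2/x_0x_1)+\sW^\circ.
\end{gather*}
Subscripts will denote derivatives. Then
\begin{equation}\label{universal}
\cZ=(-1)^{\chi(L_1-L_0)}\exp\Bigl(\tfrac12\sum\sF_{x_ix_j}L_iL_j-\sum\sH_{x_i}L_iK+\sU K^2+\sW\chi\Bigr).
\end{equation}
Indeed, the added terms reproduce the first term of $\cZ$ by Riemann--Roch. On a toric surface the rest is a product of copies of $\cN$, one for each fixed point, and (\ref{universal}) follows from Bott's formula on $X$. The general case follows from the toric one, because $\cZ$ is a product of universal series raised to the powers $L_iL_j$, $L_iK$, $K^2$ and $\chi$. This is the cobordism argument of \cite{EGL}, in the form used in \cite{GNY}.

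\subsection{The blow-up equations}
Let $\mathcal M(n)$ be the moduli space of torsion free sheaves of rank two on $\P^2$, with $c_2=n$, trivialised along the line at infinity $l_\infty$. Blow up the origin, and let $C$ now denote the exceptional curve. Let $\widehat{\mathcal M}(c,n)$ be the corresponding space on the blow-up, with $c_1=cC$. We use the following facts from \cite[\S\S2,3]{NY1}.
\begin{itemize}
\item These spaces are smooth, with tangent spaces $\Ext^1(V,V(-l_\infty))$, and $\dim\mathcal M(n)=4n$. A torus acts with weights $\ve_1,\ve_2,x_0,x_1$. Its fixed points on the blow-up are the sums $\cI_{Z_0}(k_0C)\oplus\cI_{Z_1}(k_1C)$ with $Z_i$ invariant.
\item The Uhlenbeck space $\mathcal U(n)$ has a unique fixed point. It is the union of the strata $\mathcal M^{\rm lf}(n-i)\times\operatorname{Sym}^i\CC^2$, where `lf' means locally free. There are equivariant projective morphisms to it from $\mathcal M(n)$, $\widehat{\mathcal M}(0,n)$ and $\widehat{\mathcal M}(1,n)$. The bundle $V'$ associated to $V$ is the double dual of its direct image on $\P^2$.
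\end{itemize}
After twisting by $\O(\pm C)$, the spaces $\widehat{\mathcal M}(-1,n)$ and $\widehat{\mathcal M}(2,n-1)$ also map to $\mathcal U(n)$. The groups $H^1(V(-l_\infty))$ form a vector bundle $\mathcal E$, and $\cN=\sum\zeta^n\int_{\mathcal M(n)}e(\mathcal E)$. Define
\[ \cN_c(u)=\sum_n\zeta^n\int_{\widehat{\mathcal M}(c,n)}e(\mathcal E)\,\exp\bigl(u\,c_2(V)/[C]\bigr). \]
Relations of the following kind are obtained in \cite{NY3} by wall-crossing. We give a direct proof of the five that we need.

\begin{Lemma}\label{lemma.blowup}
We have $\cN_1(0)=0$, and
\[ \cN_{-1}(0)=\cN_0(0)=-\cN_1'(0)=\zeta\,\cN_2(0)=\cN. \]
\end{Lemma}

\demo Fix $n$, and then $j\gg0$. Over each of the five moduli spaces mapping to $\mathcal U(n)$, consider the space of pairs $(V,\sigma)$ with $\sigma\in H^0(V(jl_\infty))$. Call these $\mathcal P$ and $\mathcal P_c$. Each is the kernel of a map of bundles $\mathcal E^0\to\mathcal E$, where $\mathcal E^0=H^0(V(jl_\infty)|_{(j+1)l_\infty})$. So it has a virtual class, with equivariant integral $\int e(\mathcal E)/e(\mathcal E^0)$. The trivialisation shows that $e(\mathcal E^0)$ is a nonzero constant, the same in all five cases.

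Let $p_1,p_2$ be the fixed points of $l_\infty$. The restriction of $V$ to each line through $p_1$ close to $l_\infty$ is trivial, and is trivialised by the frame at $p_1$. This trivialises $V$ near $p_2$. So $\sigma$ has a jet at $p_2$, lying in a fixed representation $\mathbb J$ with nonzero weights. By noetherianity, a jet of high enough order determines $\sigma$ for all $V$. We obtain proper equivariant maps from $\mathcal P$ and the $\mathcal P_c$ to $\mathcal U(n)\times\mathbb J$.

Now $\sigma$ is a section of $V'(j)$. So over the $i$-th stratum the images have dimension at most $\dim\mathcal P-4i+2i+i$, and only the open stratum matters. There the virtual classes are fundamental classes, and $V$ is described as follows. For $c=0,2$ it is the pull-back of $V'$, or its twist by $C$. For $c=-1$ it is the subsheaf of this pull-back given by a line in the fibre of $V'$ at the origin. That line must contain the value of $\sigma$. In these three cases $\mathcal P_c$ is birational to $\mathcal P$.

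For $c=1$, $V$ is a nonsplit extension of $\O_C(-1)$ by the pull-back of $V'$. So $\mathcal P_1$ is generically a $\P^1$-bundle over $\mathcal P$. On a fibre the universal quotient is $\O_C(-1)\boxtimes\O(-1)$, so $c_2(V)/[C]$ has degree $-1$. The lemma follows by pushing forward to $\mathcal U(n)\times\mathbb J$. \qed

\subsection{Proof of Proposition \ref{prop.Z}}
The blown-up affine plane has two fixed points, with tangent weights $(\ve_1,\ve_2-\ve_1)$ and $(\ve_1-\ve_2,\ve_2)$. Its first Chern class is $\ve-C$, and
\[ \textstyle\int C=0,\qquad\int C^2=-1,\qquad\int C^3=-\ve,\qquad\int C\,c_2=\ve. \]
Localise $\cN_c$, and group the fixed points according to $(k_0,k_1)=(c-k,k)$. With $\partial=c\,\partial_\mu+k\,\partial_h+u\,\partial_\ell$, the calculation which gave (\ref{universal}) now gives
\begin{equation}\label{expansion}
\frac{\cN_c(u)}{\cN}=(-1)^{c(c+1)/2}\sum_k(-1)^k\exp\bigl(-\tfrac12\partial^2\sF+\partial\sH-\sU+O(\ve_1,\ve_2)\bigr).
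\end{equation}
For $u=0$, the linear term in the exponent is
\begin{equation}\label{linear}
\ve\,\bigl(-\tfrac16\partial^3\sF+\partial\sU+\tfrac16\partial\sW+\text{a term independent of $k$}\bigr).
\end{equation}
(For the logarithmic terms, use that $H^1(\O(kC-l_\infty))$ has dimension $k(k-1)/2$, and that its weights add up to $(k^3-k)\,\ve/6$.)

\smallskip\noindent Part I (order zero). We \emph{define} the following series in $\zeta$, and record their leading terms:
\begin{align*}
q&=e^{-\sF_{hh}}\sim\zeta^2x_0x_1/b^8,&y&=e^{\sF_{h\mu}}\sim\zeta x_0/b^4,\\
g&=e^{-\sF_{\mu\mu}}\sim x_0/b^2,&\omega&=\sF_{h\ell}\sim b,\\
f&=e^{\sH_\mu-\sF_{\mu\mu}/2}\sim1/b,&y'&=e^{\sH_h-\sF_{hh}/2}\sim\zeta x_0/b^4.
\end{align*}
At $\mu=1$ these show that $p/h$ and $y/\zeta$ are units in $\QQ[[h,\zeta]]$. At $\ve_1=\ve_2=0$, the right side of (\ref{expansion}) is
\[ (-1)^{c(c+1)/2}\,e^{-\sU}g^{c(c-1)/2}f^c\,\phi^3\,\theta(y'y^{-c}e^{-\omega u})\,(1+O(u)). \]
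By Jacobi's triple product, $\cN_1(0)=0$ forces $y'=y$. The equations of Lemma \ref{lemma.blowup} for $c=0,1,2,-1$ then read
\[ e^{\sU}=\phi^3\theta,\qquad f=\theta/\omega,\qquad gf^2=y/\zeta,\qquad g=f/A. \]
Hence $\zeta=\omega^3P$.

The form $d\sF_h=-\log q\,dh+\log y\,d\mu+\omega\,d\ell$ is closed. Contract its differential with the Euler field $h\partial_h+\mu\partial_\mu+3\partial_\ell$, for which $q,y,\omega$ have degrees $0,0,1$. This gives
\[ -h\,d\log q+\mu\,d\log y=\omega\,d\ell-3\,d\omega=\omega\,d\log P. \]
So $h=-\omega D_q\log P$ and $\mu=\omega D_y\log P$. At $\mu=1$ we find $\omega=\theta A/B$, $f=B/A$ and $g=B/A^2$. This is the stated substitution.

\smallskip\noindent Part II (order one). Take the linear term of $\cN_1(0)=0$. Write $\partial=\bar\partial+(k-\frac12)\partial_h$, where $\bar\partial=\partial_\mu+\frac12\partial_h$. The even powers of $k-\frac12$ in (\ref{linear}) cancel from the sum. For the odd ones, Jacobi's identity gives
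\[ \sum_k(-1)^k(k-\tfrac12)^jq^{k(k-1)/2}=
\begin{cases}-\phi^3&j=1,\\-\phi^3(\frac14+6D_q\log\phi)&j=3.\end{cases} \]
Since $\bar\partial^2\sF=\log(y/g)-\frac14\log q$, the equation becomes
\[ \partial_h\log\bigl(\zeta\,q\,\phi^6g^3y^{-3}e^{6\sU+\sW}\bigr)=0. \]
This logarithm is a series in $\zeta$ without constant term. Its coefficients lie in $\QQ[\mu,b^{\pm1}]$ and have negative degree. Being independent of $b$, they vanish. By Part I, this says that $e^{\sW}=P^2/\Delta$.

Now (\ref{universal}) reads
\[ \cZ=(-1)^{N+\beta K}g^{-M(M-K)/2}f^{-MK}y^{\beta(M-K)}q^{-\beta(\beta-K)/2}e^{\sU K^2+\sW\chi}, \]
which is (\ref{formula.Z}).

\smallskip\noindent Part III (the Jacobian). Differentiate the expressions for $h,\mu,\ell$ in terms of $q,y,\omega$. At fixed $\mu$ we get $dh\wedge d\ell=(\omega^2\mathcal D/\mu)\,d\log q\wedge d\log y$, where, with $\psi=\log P$,
\[ \mathcal D=\det\begin{pmatrix}D_q^2\psi&D_qD_y\psi&D_q\psi\\D_qD_y\psi&D_y^2\psi&D_y\psi\\D_q\psi&D_y\psi&3\end{pmatrix}. \]
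We must show that $P^2\mathcal D=\Delta$.

By Euler's relation, $\mathcal D$ is a constant times the Hessian determinant of $\log\wp'(z;\ZZ w_1+\ZZ w_2)$ in $(z,w_1,w_2)$, taken at $(z,\tau,1)$. The group $SL_2(\ZZ)\ltimes\ZZ^2$ acts on these variables by unimodular substitutions which preserve $\wp'$. So $P^2\mathcal D$ is an elliptic function of weight $12$. The zeros of $\wp'$ are simple and lie on hyperplanes, so $\mathcal D$ has at most double poles there. At the origin $\wp'=-2z^{-3}(1+O(z^4))$, so $\mathcal D=O(z^6)$. Hence $P^2\mathcal D$ has no poles and is independent of $z$. It vanishes at $q=0$, so it is a multiple of $\Delta$. Finally $P=y(1-p)+O(y^2)$ gives $\mathcal D=p/(1-p)^2+O(y)$, so the multiple is $1$. \qed

\section{degrees and examples}\label{section.degrees}
We recall the facts needed about a surface with $p_g>0$; see \cite{DKO,CK} and \cite[\S6.3]{Mochizuki}.
\begin{itemize}
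\item The class $[H_\beta]^{\vir}$ vanishes unless $\beta^2=\beta K$. Its degree is then the Seiberg--Witten invariant $\SW(\beta)$.
\item $\SW(K-\beta)=(-1)^\chi\SW(\beta)$. Thus if $\SW(\beta)\ne0$, both $\beta$ and $K-\beta$ are effective.
\end{itemize}

\noindent{\sc Proof of Theorem} \ref{theorem.main}. Part I (the degree). If $\SW(\beta)\ne0$, then $\beta M\le KM\le M^2/5$, so condition (iii) is automatic. Put $t_1=-1$, which corresponds to $\mu=1$. Since $e(L_1^{[n_1]}e^h)=h^{\chi(L_1)}/e(\chi(V_1))$, the contribution of $\beta$ to $\Omega$ is
\[ \SW(\beta)\,[\zeta^s]\,(h^\chi\cZ)|_{h=0}. \]
Setting $h=0$ means setting $q=0$. Then
\[ \frac{hP^2}{\Delta}=\frac{(1+y)^3}{(1-y)B},\qquad d\log\zeta=\frac{(1-y)^3}{(1+y)B}\,d\log y. \]
Substituting in (\ref{formula.Z}), we get
\begin{equation}\label{omega}
\Omega|_{t_1=-1}=(-1)^N\,[y^s]\,\mathcal{SW}(y)\Phi(y)\qquad\text{whenever }4s<M^2.
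\end{equation}
If $3s\le N$, then $\Omega=\nu\deg\Sigma\cdot t_1^{N-3s}$ by Theorem \ref{theorem.class}. This proves (\ref{main1}).

Part II (the case $3s=N$). Consider the differential $\mathcal{SW}(y)\Phi(y)\,y^{-s-1}dy$. The symmetry of $\SW$ shows that it is invariant under $y\mapsto1/y$. As $\chi\ge0$, the exponent $n=M^2+3\chi-4s-1$ is nonnegative. So the poles lie among $0,\infty,1,y_0,1/y_0$, where $y_0=\sqrt3-2$. Hence
\[ 2\Res_0+2\Res_{y_0}+\Res_1=0. \]

We claim that $\Res_1=0$. (This is akin to the superconformal sum rule discussed in \cite{GNY}.) After division by $2^n6^{3s-N-1}$, this residue is a polynomial in $s$ and the numerical class of $L$. Suppose that $L$ is positive and $N/3<s<M^2/4$. Then there is no pole at $y_0$, and $\Res_0=0$ by (\ref{omega}) and Theorem \ref{theorem.class}. So $\Res_1=0$ on a Zariski dense set of pairs $(L,s)$, which proves the claim.

If $3s=N$, the pole at $y_0$ is simple. Therefore
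\[ \nu=(-1)^{s+1}\,\mathcal{SW}(y_0)\,\frac{(1-y_0)^{K^2-\chi+3}(1+y_0)^n}{2\sqrt3\;y_0^{\,s+1}}. \]
Now use $1+y_0=\sqrt3-1$, $1-y_0=\sqrt3\,(1+y_0)$ and $(1+y_0)^2=-2y_0$. This gives (\ref{main2}). \qed

\begin{Example}
Let $L$ be positive and $3s=N$. On a K3 or abelian surface $\mathcal{SW}=1$. So a general vector has $2^s$ decompositions in the first case, and $3\cdot2^s$ in the second, whatever the Picard group may be.

On a minimal surface of general type with $p_g>0$, the only basic classes are $0$ and $K$. With $a=K(L-2K)$, we get
\[ \nu=2^{s-a}\,3^{(K^2-\chi+2)/2}\Bigl((1+\sqrt3)^a+(-1)^{K^2+\chi}(1-\sqrt3)^a\Bigr). \]
\end{Example}

\begin{Example}
Let $X$ be a minimal elliptic surface over $\P^1$, with $\chi\ge2$ and multiple fibres of multiplicities $m_i$. Let $a$ be the degree of $L$ on a fibre. By \cite{DKO},
\[ \mathcal{SW}(y)=(1-y^a)^{\chi-2}\prod_i\frac{1-y^a}{1-y^{a/m_i}}. \]
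So the number of decompositions sees the individual multiple fibres, which Lehn's formula does not.
\end{Example}

When $p_g=0$, all curve classes of low degree contribute.

\begin{Theorem}\label{theorem.rational}
Assume that $p_g=h^1(\O_X)=0$, $L$ is positive, $r=1$ and $3s\le N$. Let
\[ \Phi(q,y)=\phi^{3K^2}\,\theta^{K^2+2}\,A^{M^2+2-4s}\,B^{3s-N-1}. \]
Then
\[ \nu\deg\Sigma=\sum_\beta(-1)^{s+\beta K}\,\bigl[q^{\beta(\beta-K)/2}\,y^{s-\beta(L-2K)}\bigr]\,\Phi(q,y), \]
summed over the effective classes $\beta$ (including $0$) with $2\beta M<M^2$.
\end{Theorem}

\demo Here $H_\beta$ is a projective space, with hyperplane class $h$ and virtual class $h^{h^1(\beta)}$. So the contribution of $\beta$ to $\Omega$ at $t_1=-1$ is the residue of $\zeta^{-s}\cZ\,dh\wedge d\log\zeta$ at $h=\zeta=0$. Change variables to $(p,y)$ by Proposition \ref{prop.Z}. Since $\chi=1$, the factors $P^2/\Delta$ cancel. \qed

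\begin{Example}
For ternary forms of degree $d$, the terms with $\deg\beta=0,1,2$ are as follows. The first column of terms is Lehn's number.
{\small
\[ \begin{array}{c|r|r|r|r}
(d,s)&0&1&2&\nu\deg\Sigma\\\hline
(5,7)&-741&742&0&1\\
(6,9)&-29992&30012&0&20\\
(7,12)&11131857&-11131852&0&5\\
(8,15)&-2519529408&2519529424&0&16\\
(10,22)&564498958705920&-564498927738216&-30967384&320
\end{array} \]}%
The values $1,5,16$ are the known ones (see \cite{RS}). In the second row $\Sigma$ is the catalecticant hypersurface, of degree $10$, and $\nu=2$. For $(11,26)$ the formula gives $2016$. Both $320$ and $2016$ agree with the numerical experiments of \cite{HOOS}. For $(13,35)$ it gives $158697$.
\end{Example}

\begin{Example}
Here is a check on Theorem \ref{theorem.class} for pencils. Take two plane cubics and $s=5$, which is London's example in \cite{CC}. The two terms with $\deg C=1$ add up to $\varphi(t_2/t_1)+\varphi(t_1/t_2)$, where
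\[ \varphi(x)=(87x^6+90x^5+15x^4)/(x-1). \]
This sum is a Laurent polynomial with leading term $87(t_2/t_1)^5$. Since $\Omega$ is a constant, it must be cancelled by the term with $C=0$. The relevant coefficient there is the top Segre number of $\O(3)^{[5]}$. By the polynomial for $s=5$ in \cite{ES}, this is indeed $-87$.
\end{Example}

\section{ternary forms of large degree}\label{section.ternary}
The table shows an enormous cancellation. What survives is, very nearly, the right side of (\ref{main2}) with $\mathcal{SW}=1$.

\begin{Theorem}\label{theorem.asymptotic}
Let $d$ be prime to $3$, and $s=(d+1)(d+2)/6$. The number of ways of writing a general ternary form of degree $d$ as a sum of $s$ powers is
\[ \nu=2^s\,3^5\,(\sqrt3-1)^{3d+18}\,\bigl(1+O(e^{-d})\bigr). \]
\end{Theorem}

For $d=5,7,8,10,11$ the main term is about $1.05$, $5.19$, $16.3$, $320.8$, $2013.7$.

Write $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$, $|q|=e^{-\lambda}$ and $|y|=|q|^\rho$. Let $\Gamma$ be the curve $B=0$, that is, $\wp''=0$. It is smooth and reduced, because $\wp''=6\wp^2-g_2/2$ and $g_2$ has simple zeros. The function $\|A\|=|y^{-1/2}A|\,e^{-3\lambda\rho^2/2}$ is even and doubly periodic in $z$.

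\begin{Lemma}\label{lemma.bound}
If $\lambda\ge\pi\sqrt3$, then $\|A\|^2<2$ on $\Gamma$.
\end{Lemma}

\demo Let $u=\lambda\rho$, $w=y+1/y$ and $\gamma=e^{-\lambda/3}<0.164$. We may assume $0\le u\le\lambda/2$. By the triple product, $\|A\|^2$ equals
\[ e^{-3u^2/\lambda}\,|w+2|\prod_{k\ge1}\bigl|(1+q^ky)(1+q^k/y)(1-q^{2k-1}y^2)(1-q^{2k-1}/y^2)\bigr|^2. \]

Case $u\ge\lambda/3$. Then $\log\|A\|^2$ is at most
\[ \bigl[u-3u^2/\lambda+2\log(1+e^{2u-\lambda})\bigr]+2\log\bigl[(1+e^{-u})(1+e^{u-\lambda})\bigr]+0.003. \]
The derivative of the first bracket is convex, negative at $\lambda/3$ and zero at $\lambda/2$. So this bracket decreases, and so does the second. At $u=\lambda/3$ the bound is $4\log(1+\gamma)+2\log(1+\gamma^2)+0.003<0.67<\log2$.

Case $u\le\lambda/3$. We have
\[ D_yP=\frac{w+4}{(w-2)^2}+\sum_{k\ge1}\frac{k^3q^k}{1-q^k}(y^k+y^{-k}). \]
So on $\Gamma$,
\[ |w+4|\le\alpha(u)=(2+2\cosh u)^2\sum_{k\ge1}\frac{2k^3\cosh ku}{e^{k\lambda}-1}. \]
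Since $\alpha(1)<90e^{-\lambda}<4-2\cosh1$, we must have $u>1$. Moreover $\log(\|A\|^2/2)\le\sigma(u)-3u^2/\lambda$, where
\[ \sigma(u)=\alpha(u)/2+4(\cosh u+\cosh2u)/(e^\lambda-1). \]
This is a convex function of $u^2$, so it suffices to check the two endpoints. There $\sigma(1)<67e^{-\lambda}<3/\lambda$ and $\sigma(\lambda/3)<1.6<\lambda/3$. \qed

\smallskip
\noindent{\sc Proof of Theorem} \ref{theorem.asymptotic}. Let $a=d+6$ and $n=(a^2-7)/3$, so that $\Phi=\phi^{27}\theta^{11}A^n/B$. For $j=k+\frac32$ with $k\in\ZZ$, put
\[ \Psi=q^{9/8}y^{-s-3a/2}\,\Phi,\qquad\Psi_j=(-1)^kq^{-j^2/2}y^{aj}\,\Psi,\qquad\xi_j=\sqrt{\lambda/\pi}\,(a\rho-j). \]
Fix a large $\lambda_0$, independent of $d$. Let $c_j(\rho)$ be the mean of $\Psi_j$ over the torus $\lambda=\lambda_0$, $|y|=|q|^\rho$. Then $c_{-j}(-\rho)=c_j(\rho)$. For $\rho=\frac13$ both $p$ and $y$ are small, so Theorem \ref{theorem.rational} says that
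\begin{equation}\label{nu.sum}
(-1)^s\nu=\sum_{0<j<a/2}c_j(\tfrac13).
\end{equation}
Here $c_{1/2}(\frac13)=0$. If $a$ is odd then also $c_{a/2}(\frac13)=0$, because $4s<(d+3)^2$.

Note that $|\Psi_j|$ is $\|A\|^ne^{\pi\xi_j^2/2}$ times a function which is independent of $d$ and $j$, is doubly periodic in $z$, and has simple poles on $\Gamma$.

For small $q$, the four zeros of $B$ in a period are as follows. Two are $y(q)^{\pm1}$, where $y(q)=y_0+O(q)$ is holomorphic. There $\|A\|^2=2e^{-3u_0^2/\lambda}(1+O(q))$, with $u_0=\log(2+\sqrt3)$. The other two have $y^2=-q(1+O(q^{1/2}))$, and there $\|A\|^2=O(|q|^{1/4})$. Put $\rho_0=u_0/\lambda_0$ and $\epsilon=e^{-\lambda_0/3}$. At $\lambda=\lambda_0$, the zeros with $0\le\rho\le\frac12$ then have $\rho$ within $\epsilon$ of $\rho_0$ or of $\frac12$.

Let $\mathcal R$ be the part $\lambda\le\lambda_0$ of the usual fundamental domain for $SL_2(\ZZ)$. By Lemma \ref{lemma.bound} and these estimates, there is a $\kappa<\sqrt2$ such that on $\Gamma$ we have $\|A\|\le\kappa$ over $\mathcal R$, and $\|A\|e^{3\lambda_0\epsilon^2/2}\le\kappa$ at $\lambda=\lambda_0$.

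\smallskip\noindent Part I (the cancellation). Consider the $3$-form
\[ \Xi=\sum_je^{-\pi\xi_j^2}\,d\xi_j\wedge\Psi_j\,d\tau\wedge dz. \]
Away from $\Gamma$ it equals $-\frac12\,d\bigl(R(az;\tau)\,\Psi\,d\tau\wedge dz\bigr)$, where
\[ R(az;\tau)=-\sum_j\Bigl(\operatorname{sgn}j+2\int_0^{\xi_j}e^{-\pi x^2}dx\Bigr)(-1)^kq^{-j^2/2}y^{aj} \]
is Zwegers' function. Let $\vartheta=q^{1/8}\phi^3y^{-a/2}\theta(y^a)$. By \cite[Propositions 1.3, 1.9, 1.10]{Zwegers}, the product $\vartheta\,R(az;\tau)$ transforms with weight one under $SL_2(\ZZ)\ltimes\ZZ^2$, up to the addition of holomorphic functions. On the other hand, $\Psi/\vartheta$ is a constant times $\Delta\,\wp'^{\,n}/(\wp''\psi_a)$, where $\psi_a$ is the $a$-th division polynomial. This is an elliptic function of weight $12+3n-4-(a^2-1)=2$. Hence $\Xi$ is invariant.

Apply Stokes' theorem to the universal elliptic curve over $\mathcal R$, with a thin tube around $\Gamma$ removed. The integral of $\Xi$ over the boundary $\lambda=\lambda_0$ equals, up to a constant, the integral of its residue over $\Gamma$. The latter is $O(a\kappa^n)$. The translation $z\mapsto z+\tau$ carries the term $j$ of $\Xi$ to the term $j-a$. Unfolding the boundary integral, we get
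\begin{equation}\label{stokes}
\sum_{j\bmod a}\bar c_j=O(a\kappa^n),\qquad\text{where}\quad\bar c_j=\int_{-\infty}^\infty c_j(\rho)\,e^{-\pi\xi_j^2}\,d\xi_j.
\end{equation}

Part II (moving the contours). Let $0<j\le a/2$. Put $\rho_*=0$ if $j<a\rho_0$, and $\rho_*=\frac13$ otherwise. For fixed $\tau$, the mean of $\Psi_j$ over a circle is a step function of $\rho$, which jumps by the residues. So $\bar c_j-c_j(\rho_*)$ is an average of sums of residues. Each residue is weighted by the Gaussian mass on the side of the pole away from $\rho_*$.

If a pole does not lie between $j/a$ and $\rho_*$, its weight is at most $e^{-\pi\xi_j^2}$. These poles contribute $O(\kappa^n)$ in all. A pole which does lie between them is within $\epsilon$ of $j/a$. Its residue is then $O(\kappa^n)$, by the choice of $\kappa$. Hence $\bar c_j=c_j(\rho_*)+O(\kappa^n)$. Since $\bar c_{-j}=\bar c_j$, equations (\ref{nu.sum}) and (\ref{stokes}) give
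\[ (-1)^s\nu=\sum_{0<j<a\rho_0}\bigl(c_j(\tfrac13)-c_j(0)\bigr)+O(a\kappa^n). \]

Part III (the main term). The difference in the last sum is $(-1)^{k+1}b_k$, where
\[ b_k=[q^{k(k+3)/2}]\,\Res_{y=y(q)}\Phi\,y^{ka-s-1}\,dy. \]
We have $b_{-1}=0$. The calculation which ended the proof of Theorem \ref{theorem.main} gives
\[ (-1)^{s+1}b_0=2^s\,3^5\,(\sqrt3-1)^{3a}. \]
For $k\ge1$, apply Cauchy's estimate on the circle $|q|=(k/a)^2$. All exponents in the residue are $O(a^2)$, so
\[ |b_k/b_0|\le\exp\bigl(-u_0ka+O(k^2)+k(k+3)\log(a/k)\bigr), \]
with an absolute implied constant. Now $u_0>1$ and $k/a<\rho_0$. So if $\lambda_0$ was chosen large enough, this is at most $e^{-ka}$. Finally $a\kappa^n/b_0=O(e^{-ca^2})$ for some $c>0$, because $n=2s+3a-9$. \qed

\section{Questions}
1. Proposition \ref{prop.proper} holds for all $r$. However, for $r\ge3$ the boundary of $Y$ can have too large an image, and the interesting values of $s$ eventually exceed $M^2/4$. Is there a better compactification for three or more ternary forms? For two forms, one would like a closed expression for $\Omega$, presumably by theta functions of genus two.

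2. Does (\ref{main2}) hold asymptotically, with $\mathcal{SW}=1$, on every rational surface?

3. It is suggested in \cite{HOOS} that for ternary forms $\nu$ is divisible by $(d-2)(d-4)/3$. Our value $158697=33\cdot4809$ for $d=13$ bears this out. Can the divisibility be read off from Theorem \ref{theorem.rational}?

4. Our argument depends on the smoothness of $X^{[s]}$ and on the virtual classes of sheaves on a surface. What takes their place on a threefold? A first test would be the $101$ decompositions of a quaternary quintic, found numerically in \cite{HOOS}.

\end{document}
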